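# Asymptotic Analysis of Nonlinear One-Bit Precoding via a Change of Variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** A base station with one-bit digital-to-analog converters can form its transmit vector by solving a convex relaxation of the precoding problem and quantizing the result. Wu, Ma, Liu, and Clerckx proved that, over a large Gaussian channel, the received signal then behaves as a multiple of the data symbol plus independent Gaussian distortion. Their proof is built on approximate message passing (AMP). We give a short, self-contained proof of this theorem, with almost sure convergence and for a larger class of quantizers. Inverting the optimality condition gives the exact law of the channel in coordinates aligned with the optimal residual. An explicit substitution then cancels the determinant in this law, and the theorem reduces to the law of large numbers for Gaussian vectors. No iterative algorithm, Gaussian comparison theorem, spectral limit, or smoothing of the quantizer is needed.

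## I. Introduction

One-bit digital-to-analog converters lower the cost and power consumption of a massive multiple-input multiple-output (MIMO) transmitter, but they make precoding a discrete problem. A standard remedy is convex-relaxation-then-quantization (CRQ), exemplified by the SQUID precoder [3]. The transmitter computes the solution $\hat x$ of a convex program and sends its quantization $q(\hat x)$ through the channel $H$. The output $Hq(\hat x)$ is hard to analyze because $\hat x$ depends implicitly on $H$ and $q$ is discontinuous.

Wu, Ma, Liu, and Clerckx [1, Theorem 2] determined the limiting joint empirical distribution of this output and the data symbols. Their error probability formula and parameter design both rest on that theorem. This paper proves it by a direct computation with densities.

### A. Related Works

The proof in [1], also sketched in [2], approximates $\hat x$ by AMP iterates and invokes state evolution [4]. It is the only proof of the theorem known to us. Ma et al. [5] treat a fixed box constraint and the sign quantizer by developing a new Gaussian min-max theorem.

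Our starting point is that optimality conditions can be inverted to give the exact density of an optimizer. This idea is due to Zhou [6] and was developed further in [7]. In high dimensions, the closest method is the Kac–Rice analysis of Maillard, Ben Arous, and Biroli [8] and of Asgari, Montanari, and Saeed [9]. For smooth problems, these works evaluate a determinant by random matrix theory and then study a rate function over probability measures. Bellec [10] and Zhang and Li [11] show, in their respective settings, that a Gaussian matrix conditioned on an optimizer has a Gaussian law tilted by determinants. They proceed by second-order Stein inequalities and by transportation and comparison inequalities, respectively.

We borrow three further ideas. The vector $z$ below is a rescaled debiased estimator in the sense of [12], [13]. Revealing a Gaussian matrix along adaptively chosen directions is the conditioning technique of [14], [4]. Proving uniqueness for scalar equations through a convex functional of a random variable follows [15], [9].

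### B. Our Contributions

- *A finite-dimensional bound.* We express $\hat x$ and, up to a rotation, $Hq(\hat x)$ exactly through three random vectors. Any event that is exponentially unlikely for independent standard Gaussian vectors is exponentially unlikely for these three (Proposition 1).
- *A short proof of the limit theorem.* We deduce [1, Theorem 2] from this bound, and we also prove that the constants in its statement are well defined. No result of [1] is used.

### C. Organization and Notations

*Organization:* Section II describes the model and Section III states the theorem. Section IV proves it, with three elementary lemmas verified in the appendices. Section V concludes.

*Notations:* We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_F$ for the Frobenius norm, and $e_1$ for the first coordinate vector. The map $P_t(x)=\max\{-t,\min\{x,t\}\}$ clips at level $t$. Scalar functions act entrywise on vectors. Throughout, $Z\sim\mathcal N(0,1)$, and $\phi$ is the standard Gaussian density in the dimension of its argument. A function $\psi$ is pseudo-Lipschitz if $|\psi(x)-\psi(x')|\le L_\psi(1+\|x\|+\|x'\|)\|x-x'\|$ for some constant $L_\psi$.

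## II. Problem Formulation

### A. System Model

A base station with $N$ antennas serves $K$ users over a real channel $H\in\mathbb R^{K\times N}$ with rows $h_k^T$. To convey the symbols $s\in\mathbb R^K$, it transmits $x_T\in\mathbb R^N$. The users observe $Hx_T$ plus independent noise, so it suffices to study $y=Hx_T$.

### B. CRQ Precoding

**Definition 1 (CRQ precoding [1]).** Given $\rho>0$, $\lambda>0$, and a quantizer $q:\mathbb R\to\mathbb R$, set $x_T=q(\hat x)$, where
$$
\hat x=\arg\min_x\Big\{\frac1N\|s-Hx\|^2+\frac\rho N\|x\|^2+\lambda\|x\|_\infty^2\Big\}.\tag{1}
$$
One-bit precoding corresponds to $q=\operatorname{sgn}$.

## III. Asymptotic Performance Analysis

### A. Assumptions

**Assumption 1.**

(i) $N\to\infty$ and $K/N\to\delta\in(0,\infty)$.

(ii) $H$ has independent $\mathcal N(0,1/K)$ entries.

(iii) The entries of $s$ are independent copies of $S\sim\mathrm{Unif}(\mathcal S)$, independent of $H$. The set $\mathcal S$ is finite and $\mathbb E S^2=1$.

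(iv) The function $q$ is Borel and bounded on a neighborhood of $[-a^*,a^*]$, with $a^*$ given by Lemma 1. It is continuous at $\pm a^*$ and at almost every point of $(-a^*,a^*)$.

In [1], $q$ is differentiable outside a finite set that avoids $\pm a^*$, and its derivative is bounded on $[-a^*,a^*]$. Such a function is continuous off that set and Lipschitz on each of the finitely many remaining subintervals. It therefore satisfies (iv).

**Remark 1.** The normalization $\mathbb ES^2=1$ is implicit in [1], where it supplies the constant $1$ in (2) below. It is necessary: for $q=\operatorname{sgn}$, rescaling $\mathcal S$ leaves $y$ unchanged but alters its predicted second moment. A constellation of any power $P>0$ is covered by applying the theorem to $s/\sqrt P$ and $q(\sqrt P\,\cdot)$, since $\hat x$ is homogeneous in $s$.

### B. An Overview of the Analytical Framework

*Step 1: Align the channel with the residual.* The residual $\hat u=s-H\hat x$ is an implicit function of $s$, but $s$ is an explicit function of $\hat u$. This gives the exact density of the channel after $\hat u$ is rotated onto the first axis. The density contains one determinant.

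*Step 2: Cancel the determinant.* For every $c>0$, the mean of that determinant is bounded by an explicit multiple of $\det(I+cD)$. Here $D$ is the derivative of a map $T$ at the first row $g$ of the aligned channel. But $\det(I+cD)$ is the Jacobian of the substitution $z=g+cT(g)$, so passing to $z$ removes it. The remaining exponential factors in $c$ cancel when $c$ solves a quadratic equation.

*Step 3: Apply the law of large numbers.* By rotational symmetry, only $s^Ty$ and $\|y\|^2$ have to be found. Both are explicit in the new coordinates.

### C. Main Results

The first lemma defines the constants of [1] and gives a second description of them. Let $\eta_a(x;\gamma)=P_a(x/(1+\gamma))$.

**Lemma 1.** *For every $a\ge0$, the system*
$$
\tau^2=1+\frac1\delta\mathbb E\,\eta_a^2(\tau Z;\gamma),\qquad
\rho=\gamma\Big(1-\frac{\mathbb P(\tau|Z|\le a(1+\gamma))}{\delta(1+\gamma)}\Big)\tag{2}
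$$
*has exactly one positive solution $(\tau_a,\gamma_a)$. The function*
$$
f(a)=\delta\rho(\tau_a^2-1)+\delta\rho^2\tau_a^2/\gamma_a^2+\lambda a^2
$$
*has a unique minimizer $a^*$ on $[0,\infty)$, and $a^*>0$. Put $\tau_*=\tau_{a^*}$ and $\hat X=\eta_{a^*}(\tau_*Z;\gamma_{a^*})$.*

*Moreover, the system*
$$
1-c=\frac{c}{\delta(c+\rho)}\mathbb E[ZP_t(Z)],\qquad
\lambda t=(c+\rho)\,\mathbb E(|Z|-t)_+\tag{3}
$$
*has exactly one solution $(c_*,t_*)\in[0,1]\times[0,\infty)$. With $\kappa_*=c_*/(c_*+\rho)$,*
$$
\tau_*^{-2}=1-\frac{\kappa_*^2}{\delta}\mathbb EP_{t_*}(Z)^2,\qquad
a^*=\tau_*\kappa_*t_*,\qquad
\hat X=\tau_*\kappa_*P_{t_*}(Z).\tag{4}
$$

*Proof.* See Appendix A. ∎

**Theorem 1 (Limiting Empirical Distribution; [1, Theorem 2]).** *Under Assumption 1, for every pseudo-Lipschitz $\psi:\mathbb R^2\to\mathbb R$,*
$$
\frac1K\sum_{k=1}^K\psi\big(h_k^Tq(\hat x),s_k\big)\xrightarrow{a.s.}\mathbb E\,\psi\big(\bar\alpha_*S+\bar\beta_*^{1/2}Z,\,S\big),
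$$
*where $S$ and $Z$ are independent and*
$$
\bar\alpha_*=\frac{\mathbb E[Zq(\hat X)]}{\delta\tau_*},\qquad
\bar\beta_*=\frac1\delta\,\mathbb E\big(\bar\alpha_*\hat X-q(\hat X)\big)^2 .
$$

*Proof.* See Section IV. ∎

### D. Comparison with [1]

The proof in [1] imports the state evolution theorem and the limits of the extreme Wishart eigenvalues. It replaces (1) by a family of box-constrained problems, proves that AMP converges to their solutions, and optimizes over the box. It then mollifies $q$ and takes successive limits in the dimension, the iteration count, and the smoothing parameter.

Our proof works on (1) itself and takes only the limit in the dimension. Beyond elementary probability and linear algebra, it uses three textbook facts.

- **(F1)** If $R:\mathbb R^N\to\mathbb R$ is $\rho$-strongly convex, its convex conjugate $R^*$ has a $\rho^{-1}$-Lipschitz gradient. Also, $x=\nabla R^*(v)$ if and only if $v\in\partial R(x)$, and then $R(x)+R^*(v)=v^Tx$ [16].
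- **(F2)** A locally Lipschitz map $\Psi:\mathbb R^n\to\mathbb R^n$ is differentiable almost everywhere. If it is injective, then $\int F(\Psi(u))|\det\Psi'(u)|\,du=\int_{\Psi(\mathbb R^n)}F$ for all Borel $F\ge0$ [17].
- **(F3)** If $\operatorname{rank}(M-M')\le r$, the decreasingly ordered singular values satisfy $\sigma_{j+r}(M)\le\sigma_j(M')$ [18].

## IV. Proof of Theorem 1

In Sections IV-A and IV-B, we fix $s\ne0$ and take $K,N\ge2$.

### A. Law of the Aligned Channel

Problem (1) minimizes $\frac12\|s-Hx\|^2+R(x)$, where
$$
R(x)=\frac\rho2\|x\|^2+\frac{N\lambda}2\|x\|_\infty^2 .
$$
Let $T=\nabla R^*$. Since $R$ and $R^*$ are homogeneous of degree two, (F1) and Euler's identity give
$$
T(rv)=rT(v)\quad(r>0),\qquad v^TT(v)=2R^*(v)=2R(T(v))\ge\rho\|T(v)\|^2.\tag{5}
$$
Moreover, $T(v)=0$ exactly when $v=0$, because $\partial R(0)=\{0\}$. Let $D(v)$ be the derivative of $T$ where it exists, and zero elsewhere. It is symmetric, $0\preceq D(v)\preceq\rho^{-1}I$, and $D(rv)=D(v)$.

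A vector $x$ with residual $u=s-Hx$ solves (1) if and only if $x=T(H^Tu)$. Since (1) has a unique solution for every $s$, the Lipschitz map
$$
\Psi_H(u)=u+HT(H^Tu)
$$
is a bijection of $\mathbb R^K$, and the optimal residual is $\hat u=\Psi_H^{-1}(s)\neq0$. For orthogonal $U$ and $r>0$,
$$
\Psi_{UH}(rUu)=rU\Psi_H(u).\tag{6}
$$

For $u\ne0$, let $\pi_u$ be the uniform law on the orthogonal matrices that map $u$ to $\|u\|e_1$. Given $H$, draw $O\sim\pi_{\hat u}$. We call $G=OH$ the *aligned channel*.

**Lemma 2.** *With respect to the law of $H$, the aligned channel has density*
$$
L(G)=\frac{\det\big(I+GD(G^Te_1)G^T\big)}{\|\Psi_G(e_1)\|^K}.
$$

*Proof.* For Borel $F\ge0$, put
$$
\bar F(H,u)=\int F(OH)\,\pi_u(dO),\qquad \Delta(H,u)=\det\big(I+HD(H^Tu)H^T\big).
$$
Both are unchanged under $(H,u)\mapsto(UH,rUu)$. By (6) and the rotational invariance of $H$, the number $\mathbb EF(G)=\mathbb E\bar F(H,\Psi_H^{-1}(s))$ is the same for all $s\neq0$.

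For each $u\ne0$, the vector $H^Tu$ has a density. By Fubini's theorem, $\det\Psi_H'(u)=\Delta(H,u)$ for almost every $(H,u)$. Integrate over $s$ in the unit ball $\mathbb B$ and substitute $s=\Psi_H(u)$ using (F2):
$$
\begin{aligned}
\operatorname{vol}(\mathbb B)\,\mathbb EF(G)
&=\int\mathbb E\big[\bar F(H,u)\Delta(H,u)\mathbf 1\{\|\Psi_H(u)\|\le1\}\big]du\\
&=\int\mathbb E\big[\bar F(H,e_1)\Delta(H,e_1)\mathbf 1\{\|u\|\,\|\Psi_H(e_1)\|\le1\}\big]du\\
&=\operatorname{vol}(\mathbb B)\,\mathbb E\big[\bar F(H,e_1)L(H)\big].
\end{aligned}
$$
The second line rotates each fixed $u$ onto the first axis. Finally, $L$ and the law of $H$ are invariant under orthogonal matrices fixing $e_1$, so the last expectation equals $\mathbb E[F(H)L(H)]$. ∎

### B. Gaussian Coordinates

Separate the first row of $G$ and define two nonnegative scalars:
$$
G=\frac1{\sqrt K}\begin{pmatrix}g^T\\W\end{pmatrix},\qquad
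A=\frac{\|T(g)\|^2}K,\qquad B=\frac{g^TT(g)}K.
$$
By Lemma 2, $g\neq0$ almost surely. Let $c\in(0,1]$ be the positive root of
$$
c(1+B)+c^2A=1,\tag{7}
$$
and set
$$
\chi=c(1+B),\qquad \bar x=cT(g),\qquad z=g+\bar x.
$$
These are functions of $g$ alone, and (7) gives
$$
z^T\bar x=K(1-c),\qquad\|\bar x\|^2=K(1-\chi).\tag{8}
$$
Since $\rho A\le B$ by (5), we have $1-\chi=c^2A\le\chi/\rho$. Hence
$$
\rho/(1+\rho)\le\chi\le1.\tag{9}
$$

Next, look at $W$ in the direction $v_1=\bar x/\|\bar x\|$. Put
$$
w=Wv_1,\qquad \xi=w/\sqrt\chi,\qquad\omega=\|\xi\|^2/K,\qquad m=\chi+(1-\chi)\omega .
$$
We have $\Psi_G(e_1)=(1+B,\ \sqrt{A/K}\,w)$, and therefore
$$
c\,\Psi_G(e_1)=\big(\chi,\ \sqrt{\chi(1-\chi)/K}\;\xi\big),\qquad c^2\|\Psi_G(e_1)\|^2=\chi m.\tag{10}
$$
Let $\tau=\|\hat u\|/(c\sqrt K)$. The identities $\hat x=T(H^T\hat u)$ and $Os=\|\hat u\|\Psi_G(e_1)$ become
$$
\hat x=\tau\bar x,\qquad Os=\tau\big(\sqrt K\chi,\ \sqrt{\chi(1-\chi)}\;\xi\big),\qquad \tau^2\chi m=\|s\|^2/K.\tag{11}
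$$
In particular, $\tau$ and $\hat x$ are functions of $(g,w)$.

Finally, choose a unit vector $v_2\perp v_1$, measurably in $(g,w)$, such that $q(\hat x)=\sqrt K(b_1v_1+b_2v_2)$ for some scalars $b_1,b_2$. With $\zeta=Wv_2$ and $b_0=g^Tq(\hat x)/K$,
$$
Oy=Gq(\hat x)=\big(\sqrt K\,b_0,\ b_1\sqrt\chi\,\xi+b_2\zeta\big).\tag{12}
$$

To bound the law of $(z,\xi,\zeta)$, we need the Jacobian of $g\mapsto z$ and the mean of a determinant.

**Lemma 3.** *(i) Let $\kappa=c/(c+\rho)$. Then $\bar x=\kappa P_t(z)$ for some $t\ge0$ satisfying*
$$
1-c=\frac\kappa K\sum_{i=1}^Nz_iP_t(z_i),\qquad\lambda t=\frac{c+\rho}N\sum_{i=1}^N(|z_i|-t)_+.\tag{13}
$$
*(ii) The map $g\mapsto z$ is injective and locally Lipschitz. Almost everywhere, its Jacobian determinant is $\frac{\chi}{2-\chi}\det(I+cD(g))$.*

**Lemma 4.** *For every deterministic symmetric $D\succeq0$ and every $c>0$,*
$$
\mathbb E\det(I+HDH^T)\le eK\,c^{-K}e^{-K(1-c)}\det(I+cD).
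$$

Both lemmas are proved in Appendix B. Below, $C$ denotes constants that depend only on $\rho$ and an upper bound on $N/K$.

**Proposition 1.** *Let $\mathbb P_{\mathcal N}$ be the standard Gaussian measure on $\mathbb R^N\times\mathbb R^{K-1}\times\mathbb R^{K-1}$. If $K\ge4(1+\rho)/\rho$, then for every $s\ne0$ and every Borel set $\mathcal A$,*
$$
\mathbb P\big((z,\xi,\zeta)\in\mathcal A\big)\le CK^5\,\mathbb P_{\mathcal N}(\mathcal A)^{\rho/(2+\rho)}+e^{-KN/8}.
$$

*Proof.* Let $\Omega=\{\|G\|_F^2\le2N\}$. Since $\|G\|_F=\|H\|_F$, the chi-square Chernoff bound gives $\mathbb P(\Omega^c)\le e^{-KN/8}$. By Lemma 2,
$$
\mathbb P\big((z,\xi,\zeta)\in\mathcal A,\ \Omega\big)=\mathbb E_0\big[\mathbf 1_{\mathcal A}(z,\xi,\zeta)\,L(G)\,\mathbf 1_\Omega\big].
$$
Under $\mathbb E_0$, the matrix $G$ has independent $\mathcal N(0,1/K)$ entries, and $z,\xi,\zeta$ are the same functions of $G$ as above. Write $D=D(g)$.

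*Averaging the determinant.* The direction $v_1$ depends only on $g$, and $v_2\perp v_1$ depends only on $(g,w)$. Revealing $g$, $Wv_1$, and $Wv_2$ in turn shows that, under $\mathbb E_0$, the vectors $g,w,\zeta$ are independent and standard Gaussian. Given these vectors, $W$ restricted to $\{v_1,v_2\}^\perp$ is still standard Gaussian.

In an orthonormal basis of $\mathbb R^N$ beginning with $v_1,v_2$, resample the first row and the first two columns of $G$. The resulting matrix $G'$ has the law of $H$, is independent of $(g,w,\zeta)$, and satisfies $\operatorname{rank}(G-G')\le3$. Applying (F3) to $GD^{1/2}$ and $G'D^{1/2}$ gives, on $\Omega$,
$$
\det(I+GDG^T)\le(1+2N/\rho)^3\det(I+G'DG'^T).
$$
Lemma 4 and (10) now yield
$$
\mathbb E_0[L\mathbf 1_\Omega\mid g,w,\zeta]\le CK^4\,e^{-K(1-c)}(\chi m)^{-K/2}\det(I+cD).\tag{14}
$$

*Changing variables.* By Lemma 3(ii), the map $(g,w,\zeta)\mapsto(z,\xi,\zeta)$ is injective and locally Lipschitz. Its derivative is block triangular, with determinant at least
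$$
\tfrac12\,\chi^{(3-K)/2}\det(I+cD).\tag{15}
$$
By (8), $\|z\|^2-\|g\|^2=2K(1-c)-K(1-\chi)$. Also $\|\xi\|^2-\|w\|^2=K(1-\chi)\omega$. Hence
$$
\phi(g,w,\zeta)=\phi(z,\xi,\zeta)\,e^{K(1-c)}\,e^{K(m-1)/2}.\tag{16}
$$
Multiply (14) by (16) and divide by (15). The determinants cancel, as do the factors $e^{\pm K(1-c)}$. The leftover factor $\chi^{-3/2}$ is bounded by (9). By (F2), the law of $(z,\xi,\zeta)$ on $\Omega$ thus has density at most
$$
CK^4\,\phi(z,\xi,\zeta)\,e^{K\Lambda(m)/2},\qquad\Lambda(x)=x-1-\log x\ge0 .
$$

*Removing the radial factor.* Convexity of $\Lambda$ and (9) give $\Lambda(m)\le(1-\chi)\Lambda(\omega)\le\Lambda(\omega)/(1+\rho)$. Put $\theta=(1+\rho/2)/(1+\rho)<1$. Hölder's inequality with exponent $1+\rho/2$ gives
$$
\mathbb P\big((z,\xi,\zeta)\in\mathcal A,\ \Omega\big)\le CK^4\,\mathbb P_{\mathcal N}(\mathcal A)^{\rho/(2+\rho)}\big(\mathbb E_{\mathcal N}\,e^{\theta K\Lambda(\omega)/2}\big)^{2/(2+\rho)}.
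$$
Under $\mathbb P_{\mathcal N}$, the variable $K\omega$ is chi-square with $K-1$ degrees of freedom. By Stirling's formula, $\omega$ has density at most $C\sqrt K\,\omega^{-3/2}e^{-K\Lambda(\omega)/2}$. Since $(1-\theta)K\ge2$, the last expectation is at most
$$
C\sqrt K\int_0^\infty\omega^{-3/2}e^{-\Lambda(\omega)}d\omega=Ce\sqrt{\pi K}.\qquad∎
$$

### C. Passage to the Limit

Now let $s$ be random. The event $s=0$ has probability at most $2^{-K}$, so almost surely it occurs only finitely often. Otherwise we apply Proposition 1 conditionally on $s$. We claim that, almost surely, the empirical law of the entries of $z$ converges weakly to $\mathcal N(0,1)$ and
$$
\frac{\|z\|^2}N,\ \frac{\|\xi\|^2}K,\ \frac{\|\zeta\|^2}K,\ \frac{\|s\|^2}K\to1,\qquad\frac{\xi^T\zeta}K\to0.\tag{17}
$$
For weak convergence, it suffices to test the empirical distribution function at rational points. Under $\mathbb P_{\mathcal N}$, each of these countably many averages misses its limit by more than a fixed $\epsilon>0$ with exponentially small probability, by Chernoff's bound. Proposition 1 keeps these probabilities summable, and Chernoff's bound applies to $s$ directly. The Borel–Cantelli lemma proves the claim. Fix an outcome on which it holds.

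*1) The relaxed solution.* On an auxiliary probability space, let $Z_N$ have the empirical law of $z$, coupled by quantile functions so that $Z_N\to Z$ almost surely. The second moments are bounded, so also $Z_N\to Z$ in $L^1$.

We have $c\le1$, and (13) shows that $t$ is bounded. Passing to the limit in (13), every limit point of $(c,t)$ solves (3). Hence $(c,t)\to(c_*,t_*)$ by Lemma 1. It follows from (8), Lemma 3(i), and (4) that
$$
\chi=1-\frac NK\kappa^2\,\mathbb EP_t(Z_N)^2\to\tau_*^{-2}.
$$
As $m\to1$, (11) gives $\tau\to\tau_*$.

The pairs $(z_i,\hat x_i)$ have the empirical law of $(Z_N,X_N)$, where $X_N=\tau\kappa P_t(Z_N)$. By (4), $X_N\to\hat X$ almost surely, and $|X_N|\le\tau\kappa t\to a^*$. The law of $\hat X$ has a density apart from its atoms at $\pm a^*$. By Assumption 1(iv), $q(X_N)\to q(\hat X)$ almost surely, with a uniform bound for large $N$.

Put $\mu=\mathbb E[\hat Xq(\hat X)]/\delta$ and $\nu=\mathbb E[q(\hat X)^2]/\delta$. Using $\bar x=\sqrt{K(1-\chi)}\,v_1$, we obtain
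$$
\begin{aligned}
b_0+\sqrt{1-\chi}\,b_1&=z^Tq(\hat x)/K\to\tau_*\bar\alpha_*,\\
\sqrt{1-\chi}\,b_1&=\bar x^Tq(\hat x)/K\to\mu/\tau_*,\\
b_1^2+b_2^2&=\|q(\hat x)\|^2/K\to\nu .
\end{aligned}
$$

*2) Gain and power.* Take inner products in (11) and (12), and use (17):
$$
\begin{aligned}
s^Ty/K&=\tau\chi\big(b_0+\sqrt{1-\chi}\,b_1\big)+o(1)\to\bar\alpha_*,\\
\|y\|^2/K&=b_0^2+\chi b_1^2+b_2^2+o(1)\to(\tau_*\bar\alpha_*-\mu/\tau_*)^2+\nu-\mu^2/\tau_*^2 .
\end{aligned}\tag{18}
$$
The last limit is $\tau_*^2\bar\alpha_*^2-2\bar\alpha_*\mu+\nu$. It equals $\bar\alpha_*^2+\bar\beta_*$, because $\mathbb E\hat X^2=\delta(\tau_*^2-1)$ by (2).

*3) The distortion.* Return to the original probability space and write
$$
y=\alpha s+\sqrt{K\beta}\,d,\qquad d\perp s,\quad\|d\|=1.
$$
If $\beta=0$, draw $d$ uniformly among such vectors. By (17) and (18), $\alpha\to\bar\alpha_*$ and $\beta\to\bar\beta_*$ almost surely.

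For an orthogonal $U$ with $Us=s$, replacing $H$ by $UH$ preserves both $\hat x$ and the law of $H$, and it sends $y$ to $Uy$. Thus, given $s$, the direction $d$ is uniform on the unit sphere of $s^\perp$.

Independently, draw $n\sim\mathcal N(0,1)$ and $r\ge0$ with $r^2$ chi-square with $K-1$ degrees of freedom. Then $\tilde z=rd+ns/\|s\|$ is standard Gaussian and independent of $s$. (On $\{s=0\}$, draw $\tilde z$ directly.) Set $y'=\bar\alpha_*s+\bar\beta_*^{1/2}\tilde z$. Almost surely $r/\sqrt K\to1$ and $n/\sqrt K\to0$, so $\|y-y'\|/\sqrt K\to0$. By the Cauchy–Schwarz inequality,
$$
\frac1K\sum_{k=1}^K|\psi(y_k,s_k)-\psi(y_k',s_k)|
\le L_\psi\Big(1+\frac{\|y\|+\|y'\|+2\|s\|}{\sqrt K}\Big)\frac{\|y-y'\|}{\sqrt K}\xrightarrow{a.s.}0 .
$$

The variables $\psi(y_k',s_k)$ are independent copies of $\psi(\bar\alpha_*S+\bar\beta_*^{1/2}Z,S)$, which has a finite fourth moment. Their average therefore misses its mean by more than $\epsilon$ with probability $O(K^{-2})$. The Borel–Cantelli lemma completes the proof of Theorem 1. ∎

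## V. Conclusions and Future Directions

We derived the limiting law of CRQ precoding from an exact density and one explicit substitution. The error probability formula of [1, Theorem 3] follows from Theorem 1 as shown there.

Two directions remain.

1. **Vanishing ridge penalty.** Like [1], we require $\rho>0$. The case $\rho=0$, which includes SQUID, would need substitutes for (9) and for the Lipschitz property of $T$.
2. **Other regularizers.** Proposition 1 uses only that $R$ is finite, strongly convex, and homogeneous of degree two. It may therefore help in studying the conjecture of [1] on the optimal regularizer within this class.

## Appendix A: Proof of Lemma 1

Let $p(t)=\mathbb P(|Z|\le t)$ and $\ell(t)=\mathbb E(|Z|-t)_+$. Integration by parts gives $p(t)=\mathbb E[ZP_t(Z)]\ge\mathbb EP_t(Z)^2$.

*Existence.* For each $t\ge0$, the first equation of (3) has a unique root $c=c(t)\in[0,1]$. This root is continuous and nonincreasing in $t$, and it is at least $\rho\delta/(1+\rho\delta)$. Hence $\lambda t-(c(t)+\rho)\ell(t)$ increases strictly and continuously from a negative value to $+\infty$. So (3) has a unique solution, and $t_*>0$.

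For any $t\ge0$, take $c=c(t)$ and define
$$
\kappa=\frac c{c+\rho},\qquad\gamma=\frac\rho c,\qquad\tau^{-2}=1-\frac{\kappa^2}\delta\mathbb EP_t(Z)^2,\qquad a=\tau\kappa t.\tag{19}
$$
Here $\tau\ge1$ is well defined, since $\kappa^2\mathbb EP_t(Z)^2/\delta\le\kappa p(t)/\delta=1-c<1$. We have $\eta_a(\tau Z;\gamma)=\tau\kappa P_t(Z)$, and substitution shows that (2) holds. The value $a$ is continuous in $t$, vanishes at $t=0$, and tends to infinity with $t$. Thus (2) is solvable for every $a\ge0$.

*Uniqueness.* For a bounded random variable $V$, define
$$
\Gamma(V)=\sqrt{1+\mathbb EV^2/\delta}-\mathbb E[ZV]/\delta,\qquad J(V)=\delta\,\Gamma(V)^2+\rho\,\mathbb EV^2 .
$$
Let $(\tau,\gamma)$ be any positive solution of (2) at level $a$. Put $c=\rho/\gamma$, $\kappa=1/(1+\gamma)$, $t=a/(\tau\kappa)$, and $X=\tau\kappa P_t(Z)$. Then (2) reads
$$
\mathbb EX^2=\delta(\tau^2-1),\qquad\mathbb E[ZX]=\delta\tau(1-c).\tag{20}
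$$
Hence $\Gamma(X)=c\tau>0$ and $J(X)=\delta c^2\tau^2+\delta\rho(\tau^2-1)$.

Convexity of $\Gamma$ gives $\delta(\Gamma(V)-\Gamma(X))\ge\mathbb E[(X/\tau-Z)(V-X)]$. Also $\Gamma(V)^2-\Gamma(X)^2\ge2c\tau(\Gamma(V)-\Gamma(X))$ and $(c+\rho)X=c\tau P_t(Z)$. Therefore, whenever $|V|\le b$,
$$
\begin{aligned}
J(V)-J(X)&\ge\rho\,\mathbb E(V-X)^2-2c\tau\,\mathbb E\big[(Z-P_t(Z))(V-X)\big]\\
&\ge\rho\,\mathbb E(V-X)^2-2c\tau\,\ell(t)(b-a).
\end{aligned}\tag{21}
$$
The second line uses $X=a\operatorname{sgn}Z$ on $\{|Z|>t\}$. Taking $b=a$ shows that $X$ is the unique minimizer of $J$ subject to $|V|\le a$. By (20), it determines $\tau$ and $c$, and hence $\gamma$.

*The minimizer of $f$.* Let $a>0$ be given by (19) at $t=t_*$. The second equation of (3) becomes $c\tau\ell(t_*)=\lambda a$. For $b\ge0$, take $V=\eta_b(\tau_bZ;\gamma_b)$, so that $f(b)=J(V)+\lambda b^2$. Then (21) gives
$$
f(b)-f(a)\ge-2\lambda a(b-a)+\lambda(b^2-a^2)=\lambda(b-a)^2 .
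$$
Thus $a$ is the unique minimizer $a^*$, and (19) gives (4). ∎

## Appendix B: Proof of Lemma 3 and Lemma 4

### A. Proof of Lemma 3

(i) Since $\bar x=T(cg)$, we have $c(z-\bar x)\in\partial R(\bar x)$. So $\bar x$ is the unique maximizer of
$$
M_c(x)=2z^Tx-\|x\|^2-\frac2cR(x)=\kappa\|z\|^2-\frac{\|x-\kappa z\|^2}\kappa-\frac{N\lambda}c\|x\|_\infty^2 .
$$
Replace $\|x\|_\infty$ by a variable upper bound $\kappa t$. For fixed $t$, the best $x$ is $\kappa P_t(z)$. The best $t\ge0$ then minimizes
$$
\sum_i(|z_i|-t)_+^2+\frac{N\lambda t^2}{c+\rho}.
$$
This function is convex and differentiable, with nonpositive derivative at $0$. Its derivative thus vanishes at the minimizer, which gives the second equation of (13). The first follows from (8).

(ii) By (5), $2R(\bar x)=c(z-\bar x)^T\bar x$. Together with (8), this gives
$$
\max_xM_c(x)=z^T\bar x=K(1-c).
$$
For fixed $z$, the left side is nondecreasing in $c$ and the right side is strictly decreasing. So $z$ determines $c$, then $\bar x$, and then $g=z-\bar x$. The map is locally Lipschitz because $T$ is Lipschitz and $c$ is a smooth function of $(A,B)$.

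Where $T$ is differentiable, write $T=T(g)$ and $D=D(g)$. Then $\nabla A=2DT/K$, and $\nabla B=2T/K$ by (5). Differentiating (7) and using $c(1+B+2cA)=2-\chi$ gives
$$
\nabla c=-\frac{2c^2}{K(2-\chi)}(I+cD)T .
$$
Consequently,
$$
\frac{\partial z}{\partial g}=I+cD+T(\nabla c)^T=\Big(I-\frac{2\bar x\bar x^T}{K(2-\chi)}\Big)(I+cD).
$$
By (8), the first factor has determinant $1-2(1-\chi)/(2-\chi)=\chi/(2-\chi)$. ∎

### B. Proof of Lemma 4

By rotational invariance, we may take $D$ diagonal. For $\mathcal J\subseteq\{1,\dots,N\}$, let $H_{\mathcal J}$ consist of the columns in $\mathcal J$. Expansion in principal minors gives
$$
\det(I+HDH^T)=\det(I+DH^TH)=\sum_{|\mathcal J|\le K}\det(H_{\mathcal J}^TH_{\mathcal J})\prod_{i\in\mathcal J}D_{ii}.
$$
Let $j=|\mathcal J|$. By Gram–Schmidt, $K^j\det(H_{\mathcal J}^TH_{\mathcal J})$ is a product of independent chi-square variables with $K,K-1,\dots,K-j+1$ degrees of freedom. Using $(cK)^{K-j}/(K-j)!\le e^{cK}$ and $K!\le eK(K/e)^K$, we get
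$$
\mathbb E\det(H_{\mathcal J}^TH_{\mathcal J})=\frac{K!}{(K-j)!\,K^j}\le eK\,c^{-K}e^{-K(1-c)}\,c^j .
$$
Summing over $\mathcal J$ proves the lemma. ∎
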